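\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\h}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Partitioning $r$-coloured complete hypergraphs into $\Theta(r\log r)$ monochromatic tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for all $k\ge3$ and $r\ge2$, and for $n$ large, every $r$-colouring of the complete $k$-uniform hypergraph on $n$ vertices admits a partition of the vertex set into at most $3r\log(5rk)$ monochromatic tight cycles. The best previous bound was $(2r)^{2^{k+4}}+2^{k+8}r\log(2r)$. We also construct, for large $r$, colourings which need more than $r\log r/(60k^2)$ cycles. This determines the order of growth in $r$ for every $k\ge3$ and disproves a conjecture of Bandyopadhyay and Lo.
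\end{abstract}

%%%%
\section{Introduction}

How many monochromatic cycles are needed to partition the vertices of an edge-coloured complete graph or hypergraph? For graphs and two colours Lehel conjectured, and Bessy and Thomass\'e~\cite{BT10} proved, that two are enough. For $r$ colours, Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP91} gave the bound $O(r^2\log r)$, which Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06} lowered to $100r\log r$ for large complete graphs. Pokrovskiy~\cite{P14} showed that $r$ cycles do not always suffice, and Li and Wang~\cite{LW26} recently proved the lower bound $(1-o(1))r\log\log r$. See~\cite{Gy16} for a survey.

In the complete $k$-uniform hypergraph $\K_n^{(k)}$ the standard notions of cycle range from loose to tight (definitions are given in the next section). Gy\'arf\'as and S\'ark\"ozy~\cite{GS13} showed that boundedly many loose cycles suffice, and S\'ark\"ozy~\cite{Sar14} obtained the bound $50rk\log(rk)$ for large $n$.

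Tight cycles have proved harder. Bustamante, H\`an and Stein~\cite{BHS19} showed that for $k=3$ and $r=2$ two disjoint monochromatic tight cycles cover all but $o(n)$ vertices. This was extended to $k=4$ in~\cite{LP23} and to all $k$ by Pfenninger~\cite{Pf24}. For general $r$, Gy\'arf\'as~\cite{Gy16} conjectured that the number of tight cycles needed for a partition is bounded in terms of $r$ and $k$. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS20} confirmed this with a bound coming from hypergraph regularity. The best bound so far, for large $n$, is
\[(2r)^{2^{k+4}}+2^{k+8}r\log(2r),\]
which has order $r^{128}$ when $k=3$. It is due to Bandyopadhyay and Lo~\cite{BL24}, who conjectured that $C(k)\,r$ cycles are enough.

We show that the true order is $r\log r$ for every $k\ge3$. Throughout, logarithms are natural, and a single edge counts as a tight cycle.

\begin{thm}\label{upper}
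For all $k\ge3$ and $r\ge2$ there exists $n_0$ such that if $n\ge n_0$, then every $r$-colouring of the edges of $\K_n^{(k)}$ admits a partition of the vertex set into at most $3r\log(5rk)$ monochromatic tight cycles.

Moreover, for any fixed $q\ge1$ and large $n$, we can require the order of each cycle to be divisible by $q$, at the price of leaving at most $(r+1)(q-1)$ vertices uncovered.
\end{thm}

\begin{thm}\label{lower}
For every $k\ge3$ there exists $r_0$ such that the following holds for all $r\ge r_0$ and all sufficiently large $n$. There is an $r$-colouring of the edges of $\K_n^{(k)}$ in which every family of at most $r\log r/(60k^2)$ disjoint monochromatic tight paths leaves at least $n/r$ vertices uncovered.
\end{thm}

Every tight cycle has a spanning tight path. So Theorem~\ref{lower} disproves the conjecture of Bandyopadhyay and Lo in every uniformity $k\ge3$, whichever small sets are admitted as degenerate cycles.

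The second part of Theorem~\ref{upper} lets us pass to $\ell$-cycles. Take a multiple $q$ of $k-\ell$ with $2k\le q<3k$. A tight cycle of order divisible by $q$ contains a spanning $\ell$-cycle, and the uncovered vertices can be split into at most $3(r+1)$ sets of size at most $k$. If such sets count as degenerate cycles, as in~\cite{BL24,LP23}, we obtain the following. For loose cycles it removes the factor $k$ from S\'ark\"ozy's bound, under this convention.

\begin{corollary}
For all $k\ge3$, $r\ge2$ and $1\le\ell<k$, and for $n$ large, every $r$-colouring of the edges of $\K_n^{(k)}$ admits a partition of the vertex set into at most $5r\log(5rk)$ monochromatic, possibly degenerate, $\ell$-cycles.
\end{corollary}

Our bounds leave the dependence on $k$ open. In particular, we do not know whether for fixed $r\ge3$ and large $n$ the number of tight cycles can be bounded independently of $k$.

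The proof of Theorem~\ref{upper} uses the absorbing method of~\cite{EGP91} and the connected matching method of \L uczak~\cite{Luc99}, as does~\cite{BL24}. The gain comes from two results. One is Lemma~\ref{small}, which says that a very small set of vertices can be covered by only $r$ tight cycles with the help of a large set. The other is the following theorem, in which the number of components does not depend on $\eta$.

\begin{thm}\label{frac}
For all $k\ge3$, $r\ge2$ and $\eta>0$ there are $\gamma>0$ and $t_0$ such that the following holds. Let $\h$ be an $r$-coloured $k$-uniform hypergraph with $t\ge t_0$ vertices and at least $(1-\gamma)\binom tk$ edges. Then $\h$ has a fractional matching of weight at least $(1-\eta)t/k$ which is supported on at most
\[s(r,k):=\lceil r\log(8r^3k^2)\rceil+r+1\]
monochromatic components.
\end{thm}

Section~\ref{matchings} contains the proof of Theorem~\ref{frac}, and Section~\ref{regularity} turns its fractional matching into tight cycles. Small sets are covered in Section~\ref{smallsets}. Theorems~\ref{upper} and~\ref{lower} are proved in Sections~\ref{upperproof} and~\ref{lowerproof}. The last section uses only the definitions from the earlier ones.

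%%%%
\section{Monochromatic connected fractional matchings}\label{matchings}

We begin with notation. A $k$-uniform hypergraph, or \emph{$k$-graph}, is identified with its edge set. In an \emph{$\ell$-cycle} the vertices are ordered cyclically, the edges are intervals of $k$ vertices which cover all vertices, and consecutive edges share exactly $\ell$ vertices. For $\ell=1$ the cycle is \emph{loose}. In a \emph{tight cycle} every $k$ cyclically consecutive vertices form an edge. A \emph{tight path} is defined in the same way from a linear order on at least $k$ vertices. The \emph{order} of a path or cycle is its number of vertices. We write $T+x$ for $T\cup\{x\}$.

Let $\G$ be a $j$-graph on $V$, where $j\ge2$. Its \emph{shadow} $\partial\G$ consists of the $(j-1)$-sets contained in an edge. Two edges are \emph{connected} if they are joined by a sequence of edges in which consecutive members share $j-1$ vertices. The equivalence classes are the \emph{components} of $\G$. Distinct components have disjoint shadows. A \emph{monochromatic component} of a coloured hypergraph is a component of one of its colour classes.

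A \emph{weighting} of $\G$ is a function $\varphi\colon\G\to[0,\infty)$. Its \emph{weight} is $\|\varphi\|=\sum_e\varphi(e)$, and its \emph{load} at a vertex $v$ is $\varphi(v)=\sum_{e\ni v}\varphi(e)$. It is a \emph{fractional matching} if all loads are at most $1$. For $h\colon V\to[0,\infty)$, a set $U\subseteq V$ and a hypergraph $\G$ on $V$, put
\[h(U)=\sum_{v\in U}h(v)\qquad\text{and}\qquad h[\G]=\sum_{e\in\G}\prod_{v\in e}h(v).\]

Frankl~\cite{F13} proved that $\G$ has a matching of size at least $|\G|/|\partial\G|$. We need a weighted fractional version of this inequality.

\begin{lem}\label{shadow}
If $h[\G]>0$, then $\G$ has a weighting $\varphi$ with $\varphi(v)\le h(v)$ for all $v$ and $\|\varphi\|\ge h[\G]/h[\partial\G]$.
\end{lem}

\begin{proof}
By linear programming duality, the largest possible weight equals $\sum_v w(v)h(v)$ for some $w\colon V\to[0,\infty)$ with $\sum_{v\in e}w(v)\ge1$ for all $e\in\G$. For such a function,
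\[h[\G]\le\sum_{e\in\G}\sum_{v\in e}w(v)h(v)\prod_{u\in e\setminus\{v\}}h(u)\le h[\partial\G]\sum_v w(v)h(v).\qedhere\]
\end{proof}

Let $\cL$ be a $(k-1)$-graph. If $S$ lies in the component $\cC$ of $\cL$, set $\sigma_\cL(S)=|\partial\cC|/|\cC|$. If $S\notin\cL$, set $\sigma_\cL(S)=0$. The next observation says that the component of a random set carries a well spread probability distribution.

\begin{obs}\label{spread}
Let $\cL$ be a $(k-1)$-graph on $m\ge k^2$ vertices.
\begin{enumerate}[(a)]
\item For each $S\in\cL$, the component of $S$ has a weighting of weight $1$ with all loads at most $\sigma_\cL(S)$.
\item If $S$ is a uniformly random $(k-1)$-set of vertices, then $\E\,\sigma_\cL(S)\le k/m$.
\end{enumerate}
\end{obs}

\begin{proof}
For (a), apply Lemma~\ref{shadow} with $h\equiv1$ and rescale. For (b), we have $\sum_S\sigma_\cL(S)=\sum_\cC|\partial\cC|\le\binom m{k-2}$. So the expectation is at most $(k-1)/(m-k+2)\le k/m$.
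\end{proof}

The proof of Theorem~\ref{frac} has three steps. First we reserve a weighting of one component which can shift load between the vertices of a large set $X$. Then we cover most of what remains greedily. Finally we cover the rest with $r$ components, using $X$, and let the reserved weighting correct the loads on $X$. This outline follows the argument for graphs in~\cite{GRSS06}. Choosing a component which is large compared with its shadow, as we do in the second step, is an idea used in~\cite{ABCM17}.

\begin{proof}[Proof of Theorem~\ref{frac}]
Put $V=V(\h)$ and $\delta=1/(8r^3k^2)$. We take $\gamma$ sufficiently small and $t_0$ sufficiently large in terms of $k$, $r$ and $\eta$. If $p$ is a weighting of $(k-1)$-sets which avoid a vertex $x$, then $p^{+x}$ denotes the weighting which gives $T+x$ the value $p(T)$.

\medskip\noindent\emph{Step 1: a flexible weighting.}
Let $\G$ be the largest colour class. For $x,y\in V$, possibly equal, let $\cL_{xy}$ consist of the $(k-1)$-sets $T$ with $T+x,T+y\in\G$. For a $(k-1)$-set $S\subseteq V$ put
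\[X_S=\{x: S+x\in\G\}\qquad\text{and}\qquad W_S=\sum_{x,y\in V}\sigma_{\cL_{xy}}(S).\]
If $S$ is uniformly random, then $\E|X_S|\ge(1-\gamma)(t-k+1)/r\ge0.9t/r$, and $\E W_S\le kt$ by Observation~\ref{spread}(b). Hence
\[\E\Big(|X_S|^2-\frac{tW_S}{2r^2k}\Big)\ge(0.81-0.5)\frac{t^2}{r^2}\ge\frac{t^2}{4r^2}.\]
We can therefore fix $S$ such that $X:=X_S$ and $m:=|X|$ satisfy
\begin{equation}\label{choiceS}
m\ge\frac t{2r}\qquad\text{and}\qquad W_S\le\frac{2r^2km^2}t.
\end{equation}

For $x,y\in X$, let $p_{xy}$ be the weighting given by Observation~\ref{spread}(a) for $S\in\cL_{xy}$. If $p_{xy}(T)>0$, then in $\G$ the edge $T+x$ is connected to $S+x$, and $T+y$ is connected to $S+y$. All edges of $\G$ containing $S$ lie in one component $\cC_0$. Put $\Lambda=2\delta rkt/m$. For every function $\lambda\colon V\to[0,\Lambda]$ which vanishes outside $X$, we obtain a weighting of $\cC_0$ by setting
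\[\varphi_\lambda=\frac1m\sum_{x,y\in X}\Big((\Lambda-\lambda(x))\,p_{xy}^{+x}+\lambda(x)\,p_{xy}^{+y}\Big).\]
Writing $\varphi_0$ for the case $\lambda\equiv0$, the loads satisfy
\begin{equation}\label{shift}
\varphi_\lambda(v)=\varphi_0(v)-\lambda(v)+\frac{\lambda(X)}m\mathbf 1_X(v).
\end{equation}
By~\eqref{choiceS},
\[\varphi_0(v)\le\Lambda+\frac{\Lambda W_S}m\le4\delta r^2k+4\delta r^3k^2\le\frac1{12}+\frac12.\]
Put $\rho=(k-1)\delta t/m$, so that $\rho\le2\delta rk\le1/48$. Then
\[h_0(v):=1-\varphi_0(v)-\rho\mathbf 1_X(v)\]
lies in $[1/4,1]$ for every $v$.

\medskip\noindent\emph{Step 2: greedy covering.}
Consider any $h\colon V\to[0,1]$ with $N:=h(V)\ge\delta t$. Summing over all monochromatic components $\cC$, we have
\[\sum_\cC h[\cC]=h[\h]\ge\frac{(N-k)^k-\gamma t^k}{k!}\qquad\text{and}\qquad\sum_\cC h[\partial\cC]\le\frac{rN^{k-1}}{(k-1)!}.\]
Since $1-e^{-1/r}<1/r$, the choice of $\gamma$ and $t_0$ gives a component $\cC$ with $h[\cC]>0$ and $h[\cC]/h[\partial\cC]\ge(1-e^{-1/r})N/k$. Take the weighting of $\cC$ from Lemma~\ref{shadow} and subtract its loads from $h$. The result is a non-negative function with sum at most $e^{-1/r}N$.

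Starting from $h_0$, repeat this until the sum is at most $\delta t$, and scale down the last weighting so that the sum is exactly $\delta t$. Together, the weightings used form a weighting $\psi$ supported on at most $\lceil r\log(1/\delta)\rceil$ monochromatic components. From now on let $h(v)=h_0(v)-\psi(v)$, so that $h(v)\in[0,1]$ and $h(V)=\delta t$.

\medskip\noindent\emph{Step 3: covering the rest.}
For $z\in V$ and a colour $i$, let $\cL_z^i$ be the $(k-1)$-graph on $X$ formed by the sets $T$ for which $T+z$ is an edge of colour $i$. Choose a $(k-1)$-set $S'\subseteq X$ uniformly at random, and put
\[U=\sum_{z\in V}\sum_{i\in[r]}h(z)\,\sigma_{\cL_z^i}(S')\qquad\text{and}\qquad Z_0=\{z\in V: S'+z\notin\h\}.\]
Observation~\ref{spread}(b) gives $\E U\le\delta t\cdot rk/m=\Lambda/2$. As $m\ge t/(2r)$, we also have
\[\E|Z_0|\le k+k\gamma\binom tk\Big/\binom m{k-1}<\frac{\eta t}{2k}.\]
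By Markov's inequality we can fix $S'$ with $U\le\Lambda$ and $|Z_0|\le\eta t/k$.

For $z\notin Z_0$, let $i$ be the colour of $S'+z$, and let $p_z$ be given by Observation~\ref{spread}(a) for $S'\in\cL_z^i$. Set
\[\chi=\sum_{z\notin Z_0}h(z)\,p_z^{+z}\qquad\text{and}\qquad\lambda(v)=\sum_{z\notin Z_0}h(z)\,p_z(v).\]
Every edge in the support of $\chi$ is connected, in its own colour, to an edge containing $S'$. So $\chi$ is supported on at most $r$ monochromatic components. Its load at $v$ is $h(v)\mathbf 1_{V\setminus Z_0}(v)+\lambda(v)$. The function $\lambda$ vanishes outside $X$, is bounded by $U\le\Lambda$, and satisfies $\lambda(X)=\rho m-(k-1)h(Z_0)$.

By~\eqref{shift}, the load of $\varphi_\lambda+\psi+\chi$ at $v$ therefore equals
\[1-h(v)\mathbf 1_{Z_0}(v)-\frac{(k-1)h(Z_0)}m\mathbf 1_X(v).\]
Thus $\varphi_\lambda+\psi+\chi$ is a fractional matching whose loads sum to $t-kh(Z_0)\ge(1-\eta)t$. It uses at most $1+\lceil r\log(1/\delta)\rceil+r$ monochromatic components, as required.
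\end{proof}

%%%%
\section{Hypergraph regularity}\label{regularity}

Here we recall the regular slices of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM17} and an embedding lemma of Lo and Pfenninger~\cite{LP23}. They are needed only for Corollary~\ref{almost}, which follows from Theorem~\ref{frac} in the standard way.

\paragraph{Regularity.}
Let a vertex set be divided into \emph{clusters} $V_1,\dots,V_t$ of equal size. A set is \emph{partite} if it meets each cluster at most once. Let $P$ be a family of partite $(i-1)$-sets inside the union of $i$ clusters, and let $K_i(P)$ be the family of partite $i$-sets all of whose $(i-1)$-subsets lie in $P$. An $i$-graph $\G$ is \emph{$(d,\eps,g)$-regular} with respect to $P$ if, for all $Q_1,\dots,Q_g\subseteq P$, the family $K=\bigcup_jK_i(Q_j)$ satisfies $|\G\cap K|=(d\pm\eps)|K|$ whenever $|K|>\eps|K_i(P)|$.

\paragraph{Regular slices.}
Let $\J$ be a down-closed family of partite sets of size at most $k-1$ which contains all singletons. For a set $Y$ of $i$ clusters, let $\hat\J_Y$ consist of the $(i-1)$-sets of $\J$ inside these clusters. We call $\J$ \emph{$(t_0,t_1,\eps)$-equitable} if $t_0\le t\le t_1$ and there are $d_2,\dots,d_{k-1}\in\{1,1/2,\dots,1/t_1\}$ with the following property. For $2\le i\le k-1$ and every set $Y$ of $i$ clusters, the $i$-sets of $\J$ are $(d_i,\eps,1)$-regular with respect to $\hat\J_Y$.

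Given a $k$-graph $\G$ and parameters $\eps_k$ and $g$, call a set $Y$ of $k$ clusters \emph{regular} if $\G$ is $(d,\eps_k,g)$-regular with respect to $\hat\J_Y$ for some $d$. The \emph{density} of $Y$ is the proportion of $K_k(\hat\J_Y)$ which lies in $\G$. (The family $K_k(\hat\J_Y)$ is non-empty when $\eps$ is small in terms of $t_1$ and the clusters are large.) A $(t_0,t_1,\eps)$-equitable $\J$ is a \emph{$(t_0,t_1,\eps,\eps_k,g)$-regular slice} for $\G$ if at most $\eps_k\binom tk$ sets $Y$ fail to be regular. The \emph{reduced hypergraph} $\R_d(\G)$ on $[t]$ consists of the regular sets of density at least $d$.

\begin{thm}[Regular Slice Lemma, \cite{ABCM17}, Lemma 10]\label{slice}
For all $k\ge3$, all $r,t_0\in\mathbb N$, all $\eps_k>0$ and all functions $g\colon\mathbb N\to\mathbb N$ and $\eps\colon\mathbb N\to(0,1]$ there is $t_1$ such that the following holds for all large $n$ divisible by $t_1!$. For every $r$-colouring of $\K_n^{(k)}$ there is a family $\J$ which is a $(t_0,t_1,\eps(t_1),\eps_k,g(t_1))$-regular slice for each colour class.
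\end{thm}

The next lemma is a slightly weakened form of the cited result, with its hierarchy of constants written out.

\begin{lem}[\cite{LP23}, Lemma 18]\label{embed}
Let $k\ge3$ and $\xi,d,\beta\in(0,1/3]$. Let $\eps'>0$ be sufficiently small, and then let $\eps_k>0$ be sufficiently small. There are functions $g$ and $\eps$ such that the following holds for all $t_0,t_1$ and all large $n$.

Let $\J$ be a $(t_0,t_1,\eps(t_1),\eps_k,g(t_1))$-regular slice for an $n$-vertex $k$-graph $\G$, with clusters $V_1,\dots,V_t$. Let $\varphi$ be a fractional matching supported on one component of $\R_d(\G)$, all of whose non-zero values are at least $\beta$. Let $W_i\subseteq V_i$ satisfy $|W_i|\ge(\varphi(i)+\eps')n/t$ for each $i\in[t]$. Then $\G[\bigcup_iW_i]$ contains a tight cycle of order $L$ for every positive multiple $L$ of $k$ with $L\le(1-\xi)k\|\varphi\|n/t$.
\end{lem}

\begin{corollary}\label{almost}
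Let $k\ge3$, $r\ge2$, $q\ge1$ and $\eta\in(0,1)$, and let $n$ be large. In every $r$-colouring of $\K_n^{(k)}$ there are at most $s(r,k)$ disjoint monochromatic tight cycles, of orders divisible by $q$, which cover all but at most $\eta n$ vertices.
\end{corollary}

\begin{proof}
Put $s=s(r,k)$, $\xi=\eta/5$, $\beta=\xi/k$ and $d=1/(2r)$. Theorem~\ref{frac}, with $\xi$ in place of $\eta$, gives $\gamma$ and $t_0$. Choose $\eps'\le\xi/(2s)$, then $\eps_k\le\gamma/r$, and then the functions $g$ and $\eps$, as in Lemma~\ref{embed}. Let $t_1$ be given by Theorem~\ref{slice}. Discard fewer than $t_1!$ vertices so that the number $n'$ of remaining vertices is divisible by $t_1!$, and take a common regular slice for the colour classes $\G_1,\dots,\G_r$, with clusters $V_1,\dots,V_t$.

Let $\R$ consist of the $k$-sets which are regular for every $\G_i$, and give each of them a colour in which its density is at least $1/r$. Then $|\R|\ge(1-\gamma)\binom tk$, and every component of colour $i$ in $\R$ lies in a component of $\R_d(\G_i)$. By Theorem~\ref{frac}, the union of some set of at most $s$ monochromatic components has a fractional matching of weight at least $(1-\xi)t/k$. Taking a basic optimal solution of the corresponding linear programme, we may assume that it is non-zero on at most $t$ edges. Multiply it by $1-\xi$, and then replace all values below $\beta$ by zero. The resulting fractional matching $\varphi$ has loads at most $1-\xi$ and weight at least $(1-3\xi)t/k$.

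Write $\varphi=\sum_j\varphi_j$, with one non-zero summand for each component used. Since $s\eps'\le\xi/2$, each $V_i$ contains disjoint sets $W_i^j$ of sizes $\lceil(\varphi_j(i)+\eps')n'/t\rceil$. For each $j$, apply Lemma~\ref{embed} to $\varphi_j$ and the sets $W_i^j$, taking for $L$ the largest admissible multiple of $kq$. The cycles obtained are disjoint and cover at least $(1-4\xi)n'-skq\ge(1-\eta)n$ vertices.
\end{proof}

%%%%
\section{Covering a small set}\label{smallsets}

Lemmas of the following kind are the main step in both~\cite{BCFPS20} and~\cite{BL24}, and they account for the size of the bounds obtained there. As in those papers, our cycles alternate between one vertex of the small set and $k-1$ vertices of the large set. The difference is that we need only one cycle of each colour.

\begin{lem}\label{small}
For all $k\ge3$, $r\ge2$ and $q\ge1$ there is $\eps>0$ such that the following holds. Let $X$ and $Z$ be disjoint vertex sets in an $r$-coloured complete $k$-graph, with $|Z|\le\eps|X|$. Then $X\cup Z$ contains at most $r$ disjoint monochromatic tight cycles, of orders divisible by $q$, which cover all but at most $r(q-1)$ vertices of $Z$.
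\end{lem}

Put $d=k-1$, and fix disjoint sets $X_1,\dots,X_d\subseteq X$ of size $N=\lfloor|X|/d\rfloor$. The elements of $\Omega=X_1\times\dots\times X_d$ are called \emph{tuples}, and $\mu$ is the uniform probability measure on $\Omega$. The tuples which meet a given set of $u$ vertices have measure at most $u/N$. A \emph{$b$-box} is a product $B_1\times\dots\times B_d\subseteq\Omega$ with $|B_j|=b$ for all $j$. For tuples $x$ and $y$, write $[x,y]=\prod_j\{x_j,y_j\}$. Part (a) below is a theorem of Erd\H os~\cite{E64}.

\begin{obs}\label{boxes}
Let $A\subseteq\Omega$ with $\mu(A)\ge a>0$.
\begin{enumerate}[(a)]
\item If $N$ is large in terms of $a$, $b$ and $d$, then $A$ contains a $b$-box.
\item There is $A^\circ\subseteq A$ with $\mu(A^\circ)\ge a/2$ such that every $x\in A^\circ$ satisfies
\[\mu\{y\in A^\circ:[x,y]\subseteq A\}\ge\tfrac12(a/2)^{2^d}.\]
\end{enumerate}
\end{obs}

\begin{proof}
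Choose $b$ elements of each $X_j$ independently and uniformly. For any $D\subseteq\Omega$, one application of Jensen's inequality for each coordinate shows that all $b^d$ resulting tuples lie in $D$ with probability at least $\mu(D)^{b^d}$. Some element is repeated with probability at most $db^2/N$, which gives (a).

For (b), start with $A^\circ=A$ and repeatedly delete a tuple which violates the inequality. Let $D$ be the set of deleted tuples. Charge each ordered pair $(x,y)$ with $[x,y]\subseteq D$ to the member deleted first. This shows that there are at most $(a/2)^{2^d}|\Omega|^2$ such pairs. By the case $b=2$ above, $\mu(D)\le a/2$.
\end{proof}

For $z\in Z$ and a colour $i$, let $L_i(z)$ be the set of tuples which form an edge of colour $i$ with $z$. We say that $z$ \emph{joins} $x$ and $y$ in colour $i$ if $[x,y]\subseteq L_i(z)$. A \emph{chain} of colour $i$ is a sequence
\[x^0\,z_1\,x^1\,z_2\cdots z_l\,x^l\qquad(l\ge0)\]
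of pairwise disjoint tuples and distinct vertices of $Z$, in which each $z_j$ joins $x^{j-1}$ and $x^j$ in colour $i$. Its \emph{ends} are $x^0$ and $x^l$. When the tuples are written out, any $k$ consecutive vertices consist of one $z_j$ and a tuple from $[x^{j-1},x^j]$, so they form an edge of colour $i$. In the same way, a cyclic sequence of this kind with $l\ge1$ vertices of $Z$ is a tight cycle of colour $i$ and order $kl$.

\begin{proof}[Proof of Lemma~\ref{small}]
Define
\[\alpha_0=1,\qquad\beta_j=\tfrac12\Big(\frac{\alpha_j}{2r}\Big)^{2^d},\qquad\alpha_{j+1}=\beta_j/2,\]
and put $\alpha=\alpha_{r+1}$. Thus $\alpha\le\beta_j/2$ for all $j\le r$. Let $p_0=1+1/\alpha$, and choose integers $b>2kp_0/\alpha+q$ and $b'\ge4rb/\alpha$. Finally, take $\eps$ sufficiently small. We may assume that $Z\ne\emptyset$, so $|X|\ge1/\eps$ and $N$ is as large as we need.

\medskip\noindent\emph{Step 1: hubs.}
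A \emph{hub} of colour $i$ for a set $A\subseteq\Omega$ consists of a set $R\subseteq Z$ of size $b$ and a $b$-box $B$ such that
\begin{enumerate}[(H1)]
\item $B\subseteq L_i(z)$ for every $z\in R$;
\item for every $y\in A$, there are at least $\alpha|R||B|$ pairs $(z,x)\in R\times B$ for which $z$ joins $x$ and $y$ in colour $i$.
\end{enumerate}
A hub for $A$ is also a hub for every subset of $A$. Let $j\in\{0,\dots,r\}$ be maximal such that some $A\subseteq\Omega$ with $\mu(A)\ge\alpha_j$ has vertex-disjoint hubs in $j$ distinct colours. Fix $A$ and these hubs, and let $I$ be the set of their colours.

For each $z\in Z$ outside the hubs, choose a colour $i(z)$ such that $A_z:=A\cap L_{i(z)}(z)$ has measure at least $\alpha_j/r$. Let $Z_i$ be the set of those $z$ with $i(z)=i$. Observation~\ref{boxes}(b) gives $A_z^\circ\subseteq A_z$ with $\mu(A_z^\circ)\ge\alpha_j/(2r)$ and
\begin{equation}\label{core}
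\mu\{y\in A_z^\circ:[x,y]\subseteq A_z\}\ge\beta_j\qquad\text{for all }x\in A_z^\circ.
\end{equation}
We claim that
\begin{equation}\label{rare}
|Z_i|<b'\qquad\text{for every }i\notin I.
\end{equation}

Suppose not, and take $b'$ vertices $z\in Z_i$. The tuples which lie in at least $b$ of their sets $A_z^\circ$ have measure at least $\alpha_j/(2r)-b/b'\ge\alpha/(4r)$. So for some set $R$ of $b$ of these vertices, $\bigcap_{z\in R}A_z^\circ$ has measure at least $2^{-b'}\alpha/(4r)$. Discard the tuples which meet one of the hubs. By Observation~\ref{boxes}(a), what remains of the intersection contains a $b$-box $B$.

For $y\in\Omega$, let $f(y)$ be the proportion of pairs $(z,x)\in R\times B$ with $[x,y]\subseteq A_z$. By~\eqref{core}, the mean of $f$ is at least $\beta_j$. Hence $A'=\{y:f(y)\ge\beta_j/2\}$ has measure at least $\beta_j/2=\alpha_{j+1}$. (It is essential that this bound does not depend on $b$.) Moreover, $A'\subseteq A$, and $(R,B)$ is a hub of colour $i$ for $A'$. This contradicts the maximality of $j$ and proves~\eqref{rare}.

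\medskip\noindent\emph{Step 2: exceptional vertices.}
Let $W=\bigcup_{i\notin I}Z_i$, so that $|W|\le rb'$. There is a subset of $A$ of measure at least $\alpha r^{-rb'}$ on which, for each $w\in W$, the edge formed by $w$ and a tuple always has the same colour. Let $W_i$ be the set of $w\in W$ for which this colour is $i$. By Observation~\ref{boxes}(a), the subset contains an $r(b'+1)$-box $B^*$ which is vertex-disjoint from the hubs. Every $w\in W_i$ joins any two tuples of $B^*$ in colour $i$.

For $i\in I$, form a chain of colour $i$ from $W_i$ and $|W_i|+1$ tuples of $B^*$. For $i\notin I$ with $|W_i|\ge q$, form a tight cycle of colour $i$ from $q\lfloor|W_i|/q\rfloor$ vertices of $W_i$ and equally many tuples of $B^*$. We need at most $|W|+r$ tuples in total, so they can be chosen pairwise disjoint. This deals with the colours outside $I$, each of which leaves at most $q-1$ vertices uncovered.

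\medskip\noindent\emph{Step 3: few chains.}
For each $i\in I$ in turn, we cover $Z_i$ by chains of colour $i$ whose tuples lie in $A$. At any moment, call a tuple \emph{free} if it avoids the vertices of the hubs, of $B^*$, and of all tuples placed so far. There will never be more than $d(rb+r(b'+1)+2|Z|)\le\alpha N$ such vertices in $X$. So the tuples which are not free have measure at most $\alpha$.

Start a chain with an uncovered vertex $z\in Z_i$, preceded by a free tuple $x\in A_z^\circ$. Suppose that the sequence under construction ends in $x\,z$ with $x\in A_z^\circ$. Let $E$ be the set of free tuples $y\in A_z^\circ$ with $[x,y]\subseteq A_z$. By~\eqref{core}, $\mu(E)\ge\beta_j-\alpha\ge\alpha$. If there are an uncovered $z'\in Z_i$ and a tuple $y\in E\cap A_{z'}^\circ$, append $y\,z'$ and continue. Otherwise, finish the chain with any $y\in E$, call $E$ its \emph{terminal set}, and start a new chain unless $Z_i$ is covered.

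The terminal set of a chain is disjoint from $A_{z'}^\circ$ for every $z'$ in a later chain of the same colour, while the terminal set of the later chain lies in one of these sets. So the terminal sets in colour $i$ are pairwise disjoint, and we use at most $1/\alpha$ chains. Including the chain from Step~2, we have covered $Z_i\cup W_i$ by $p$ chains with ends in $A$, where $1\le p\le p_0$.

\medskip\noindent\emph{Step 4: one cycle for each hub.}
Let $i\in I$, and let $(R,B)$ be the hub of colour $i$. For each of the $2p$ ends $y$ of our chains of this colour, choose $(z,x)\in R\times B$ such that $z$ joins $x$ and $y$ in colour $i$. (A chain consisting of one tuple contributes that tuple twice.) A given pair shares a vertex with at most a $k/h$ proportion of $R\times B$, where $h=|R|=b$. As $2p_0k/b<\alpha$, property (H2) allows us to choose the $2p$ pairs vertex-disjoint. They extend our chains to $p$ chains with ends in $B$.

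There remain $b-2p$ unused vertices in $R$, and $b-2p$ pairwise disjoint tuples of unused vertices in $B$. Let $p\le u\le b-2p$, and regard $u-p$ of these tuples as further chains. By (H1), every vertex of $R$ joins any two tuples of $B$ in colour $i$. So $u$ unused vertices of $R$ link the $u$ chains into one tight cycle of colour $i$. Since $b\ge3p+q$, we can choose $u>b-2p-q$ so that the number of vertices of $Z$ on this cycle, and hence its order, is divisible by $q$. The cycle covers $Z_i\cup W_i$ and all but at most $q-1$ vertices of $R$.

Altogether we have at most one cycle, and at most $q-1$ uncovered vertices of $Z$, for each colour.
\end{proof}

%%%%
\section{Proof of Theorem~\ref{upper}}\label{upperproof}

The last ingredient is the absorber of~\cite{BCFPS20}, which is a hypergraph version of the one in~\cite{EGP91}. It exists because hypergraphs of bounded degree have linear Ramsey numbers.

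\begin{lem}[\cite{BCFPS20}, Section 2.3]\label{crown}
For all $k$ and $r$ there is $\beta>0$ such that the following holds for large $n$. In every $r$-colouring of $\K_n^{(k)}$ there are disjoint vertex sets $A$ and $B$, with $|B|\ge\beta n$, such that for every $B'\subseteq B$ some monochromatic tight cycle has vertex set $A\cup B'$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{upper}]
The first statement is the case $q=1$ of the second. Let $\eps$ and $\beta$ be given by Lemmas~\ref{small} and~\ref{crown}, where we may assume $\eps,\beta\le1$, and put $\eta=\eps\beta/2$. Given an $r$-colouring of $\K_n^{(k)}$ with $n$ large, take $A$ and $B$ as in Lemma~\ref{crown}.

By Corollary~\ref{almost}, the vertices outside $A\cup B$ can be partitioned into a set $Z$ with $|Z|\le\eta n$ and at most $s(r,k)$ monochromatic tight cycles of orders divisible by $q$. (If there are at most $\eta n$ such vertices, put them all in $Z$.)

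Choose $X\subseteq B$ with $|X|=|B|-q\ge\beta n/2$. Then $|Z|\le\eps|X|$. By Lemma~\ref{small}, there are at most $r$ disjoint monochromatic tight cycles in $X\cup Z$, of orders divisible by $q$, which cover all but at most $r(q-1)$ vertices of $Z$.

At least $q$ vertices of $B$ are still uncovered. Omitting at most $q-1$ of them, we obtain a set $B'$ for which $q$ divides $|A\cup B'|$, and we cover $A\cup B'$ by one more monochromatic tight cycle. Now at most $(r+1)(q-1)$ vertices are uncovered. Since $r\ge2$ and $k\ge3$, the number of cycles is at most
\[s(r,k)+r+1\le r\log(8r^3k^2)+2r+3\le r\log(8e^{7/2}r^3k^2)\le3r\log(5rk).\qedhere\]
\end{proof}

%%%%
\section{Proof of Theorem~\ref{lower}}\label{lowerproof}

We colour a typical edge by letting its $k$ vertices exchange messages in $k$ rounds. The colour records only a few sums of the messages. Nevertheless, all edges of a monochromatic tight path produce exactly the same messages. If many paths share their early messages, then they compete for a small set of vertices and so cover little. The remaining paths cover the vertices essentially no faster than independent random sets would, and this gives the factor $\log r$.

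Li and Wang~\cite{LW26} also equip vertices with injections in their construction for graphs, and they estimate the probability that a random injection avoids given sets. Our final estimate is of the same kind. The rounds are what allows us to control all $k$ vertices of an edge at once.

\paragraph{The colouring.}
Let $r$ be large in terms of $k$, and let $m$ be the largest even integer with $m^{k+2}+2^km^{k+1}\le r$. Fix $P\subseteq\mathbb Z_m$ with $|P|=m/2$. The elements of $[m^2]$ are called \emph{blocks}, and the elements of $\mathbb Z_{m^{k+1}}$ are called \emph{labels}. There are \emph{rounds} $j\in[k]$ and \emph{positions} $i\in[k]$, and position $0$ means position $k$.

A \emph{history} for round $j$ is a sequence $H=(b;a_1,\dots,a_{j-1})$, where $b=(b_1<\dots<b_k)$ is a sequence of blocks and $a_1,\dots,a_{j-1}\in\mathbb Z_m^k$. A \emph{strategy} $f$ assigns to every position $i$ and every history $H$, for round $j$ say, an object $f(i,H)$. This object is
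\begin{itemize}
\item an element of $P$ if $i$ is position $j-1$,
\item an injection $P\to\mathbb Z_m$ if $i=j$,
\item an element of $\mathbb Z_m$ otherwise.
\end{itemize}
A \emph{type} consists of a block, a label and a strategy. In a uniformly random type, the block, the label and all the objects $f(i,H)$ are independent and uniform. Let $n$ be at least the number of types, and assign types to the $n$ vertices as evenly as possible. Then a set of types of probability $p$ is held by at least $pn/2$ and at most $2pn$ vertices.

An edge is \emph{split} if its vertices have distinct blocks. Let $v_1,\dots,v_k$ be the vertices of a split edge, with blocks $b_1<\dots<b_k$ and strategies $f_1,\dots,f_k$. For $j=1,\dots,k$ in turn, put $H_j=(b;a_1,\dots,a_{j-1})$ and define $a_j=(a_{j,1},\dots,a_{j,k})$ by
\[a_{j,i}=f_i(i,H_j)\quad\text{for }i\ne j,\qquad\qquad a_{j,j}=f_j(j,H_j)(a_{j,j-1}).\]
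Thus in round $j$ the vertex $v_j$ replies to the message of $v_{j-1}$. The \emph{transcript} of the edge is $(b;a_1,\dots,a_k)$. Its colour is
\[\Big(\sum_ib_i,\ c_1,\dots,c_k\Big)\in\mathbb Z_{m^2}\times\mathbb Z_m^k,\qquad\text{where }c_j=\sum_{i\ne j-1}a_{j,i}.\]

Now let $e$ be an edge which is not split. A vertex of $e$ is \emph{crowded} if it shares its block with another vertex of $e$. The \emph{pattern} of $e$ lists the numbers of its vertices in the blocks it meets, in increasing order of the blocks. The colour of $e$ consists of its pattern and the sum of the labels of its crowded vertices. These colours are distinct from those of the split edges. In total we use at most $m^{k+2}+2^km^{k+1}\le r$ colours.

\begin{obs}\label{invariant}
Let $e=T+x$ and $e'=T+y$ be edges of the same colour, where $|T|=k-1$.
\begin{enumerate}[(a)]
\item If they are split, then they have the same transcript.
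\item Otherwise, the same pairs (block, label) occur on the crowded vertices of $e$ as on those of $e'$.
\end{enumerate}
\end{obs}

\begin{proof}
(a) The first coordinate of the colour shows that $x$ and $y$ have the same block. So $e$ and $e'$ have the same sequence $b$, and $x$ and $y$ occupy the same position $i$. Suppose that the two edges have the same history $H_j$. If $i$ is not position $j-1$, then their vectors $a_j$ agree outside position $i$, and $c_j$ shows that they agree in position $i$ too. If $i$ is position $j-1$, then the vectors agree outside positions $j-1$ and $j$, and $c_j$ shows that they agree in position $j$. Both edges obtain $a_{j,j}$ from $a_{j,j-1}$ by the same injection, so the vectors also agree in position $j-1$. The claim follows by induction on $j$.

(b) Let $u$ and $u'$ be the numbers of vertices of $T$ in the blocks of $x$ and $y$, respectively. Comparing the sums of the squares of the entries of the patterns gives $u=u'$. If $u=0$, then $e$ and $e'$ have the same crowded vertices. If $u\ge1$, then both edges meet the same blocks as $T$, so equality of the patterns forces $x$ and $y$ to have the same block. Then the same vertices of $T$ are crowded in both edges, and the sum of the labels shows that $x$ and $y$ have the same label.
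\end{proof}

Let $\tau=(b;a_1,\dots,a_k)$ be a transcript, with histories $H_1,\dots,H_k$. A type with strategy $f$ \emph{agrees} with $\tau$ in position $i$ and round $j$ if it would send the message $a_{j,i}$ there. That is, we require $f(i,H_j)=a_{j,i}$ if $i\ne j$, and $f(j,H_j)(a_{j,j-1})=a_{j,j}$ if $i=j$. For a random type this has probability $2/m$ if $i$ is position $j-1$, and $1/m$ otherwise. A type \emph{fits} $\tau$ in position $i$ if its block is $b_i$ and it agrees with $\tau$ in position $i$ in every round.

\begin{proof}[Proof of Theorem~\ref{lower}]
As $r\to\infty$ we have $m^{k+2}=(1-o(1))r$, and $32k(k+2)<54k^2$. So it is enough to show that, in the colouring above, any family of
\begin{equation}\label{numberpaths}
M\le\frac{m^{k+2}\log m}{32k}
\end{equation}
disjoint monochromatic tight paths leaves at least $n/r$ vertices uncovered. Fix such a family.

A tight path of order $L$ contains at least $L/(2k)$ disjoint edges. Hence, for any vertex set $U$,
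\begin{equation}\label{bottleneck}
\text{the paths all of whose edges meet $U$ together cover at most $2k|U|$ vertices.}
\end{equation}

First consider a path whose edges are not split. By Observation~\ref{invariant}(b), all its edges meet the set of vertices with some fixed block and label. This set has size at most $2n/m^{k+3}$. So by~\eqref{bottleneck} and~\eqref{numberpaths}, all such paths together cover at most
\begin{equation}\label{nonsplit}
\frac{4kMn}{m^{k+3}}\le\frac{n\log m}m
\end{equation}
vertices.

By Observation~\ref{invariant}(a), each of the other paths has a single transcript $\tau$. The \emph{$j$-stem} of the path is the pair $(H_j,a_{j,j-1})$. For a $j$-stem $\pi$, let $N_\pi$ be the number of our paths which have it. Call $\pi$ \emph{heavy} if $N_\pi>m^{k-j+1}/8$, and \emph{light} otherwise. A path is \emph{light} if all its $k$ stems are light.

Given a $j$-stem $\pi$, take a transcript $\tau$ with this stem. Let $U_\pi$ be the set of vertices which have block $b_{j-1}$ and agree with $\tau$ in position $j-1$ in rounds $1,\dots,j$. This set depends only on $\pi$, has size at most $4n/m^{j+2}$, and meets every edge of every path with stem $\pi$. There are at most $8M/m^{k-j+1}$ heavy $j$-stems. So by~\eqref{bottleneck} and~\eqref{numberpaths}, the paths with a heavy stem cover at most
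\begin{equation}\label{heavy}
\sum_{j=1}^k\frac{8M}{m^{k-j+1}}\cdot\frac{8kn}{m^{j+2}}=\frac{64k^2Mn}{m^{k+3}}\le\frac{2kn\log m}m
\end{equation}
vertices.

It remains to consider the light paths. Call a type \emph{missed} if it does not fit the transcript of any light path in any position. Vertices of a missed type lie on no light path. We claim that
\begin{equation}\label{missed}
\text{a uniformly random type is missed with probability at least $m^{-1/2}$.}
\end{equation}

We expose the random type in two stages. In the first stage, expose its block and, for each position $j$, the objects $f(j,H)$ for all histories $H$ for rounds $1,\dots,j-1$. Call a light $j$-stem $\pi=(H,a)$ \emph{active} if the block is the entry $b_j$ of $H$, and the type agrees in position $j$ with the messages of rounds $1,\dots,j-1$ recorded in $H$. This is decided in the first stage, and
\begin{equation}\label{active}
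\Pr(\pi\text{ is active})\le\frac1{m^2}\cdot\frac2{m^{j-1}}=\frac2{m^{j+1}}.
\end{equation}
The type can fit the transcript of a light path in position $j$ only if the $j$-stem of that path is active.

In the second stage, go through the active stems in a fixed order. For an active $j$-stem $\pi=(H,a)$, expose the value $f(j,H)(a)$. Also expose $f(j,H')$ for all histories $H'$ for later rounds which extend $H$ and have $a_{j,j-1}=a$. These data decide whether the type fits, in position $j$, any given transcript with stem $\pi$.

Nothing has been exposed before about the objects $f(j,H')$, since $j$ and $H'$ determine $\pi$. The injection $f(j,H)$ has been exposed only at points other than $a$, and there are fewer than $m/2$ of these. So, given everything exposed earlier, $f(j,H)(a)$ takes each value with probability at most $2/m$. The conditional probability of fitting a given transcript with stem $\pi$ in position $j$ is therefore at most $(2/m)(2/m^{k-j})$. Hence the conditional probability that this happens for at least one of the $N_\pi$ paths with stem $\pi$ is at most
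\[p_\pi:=\frac{4N_\pi}{m^{k-j+1}}\le\frac12.\]

For each $j$, the numbers $N_\pi$ of the $j$-stems sum to at most $M$. So by~\eqref{active} and~\eqref{numberpaths},
\[\E\sum_{\pi\text{ active}}p_\pi\le\frac{8kM}{m^{k+2}}\le\frac{\log m}4.\]
Using $1-p\ge e^{-2p}$ for $0\le p\le1/2$, and then Jensen's inequality, we find that the type is missed with probability at least
\[\E\prod_{\pi\text{ active}}(1-p_\pi)\ge\exp\Big(-2\,\E\sum_{\pi\text{ active}}p_\pi\Big)\ge m^{-1/2}.\]
This proves~\eqref{missed}.

Thus at least $n/(2\sqrt m)$ vertices lie on no light path. By~\eqref{nonsplit} and~\eqref{heavy}, and since $m$ is large in terms of $k$, the number of uncovered vertices is at least
\[\frac n{2\sqrt m}-\frac{(2k+1)n\log m}m\ge\frac n{4\sqrt m}\ge\frac nr.\qedhere\]
\end{proof}

\end{document}
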